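# The Smith normal forms of the LU(3,q) parity-check matrices and of the symplectic quadrangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sin and Xiang computed the 2-rank of the parity-check matrix of the code LU(3,q) for odd q. We determine its invariant factors over ℤ for every prime power q, and those of the incidence matrix of the symplectic quadrangle W(q). The answer is given by explicit small blocks with explicit multiplicities. In particular, we obtain the dimension of LU(3,q) over every field and the exact exponent of the torsion of the cokernel.

## 1. Background and results

Let q = pᵗ with p prime, and let M be the point-line incidence matrix of W(q). Its rational rank is

$$n_0=(q^3+2q^2+q+2)/2$$

(see [3]). Fix a point x₀ on a line ℓ₀. Let H be the q³×q³ submatrix indexed by the points not collinear with x₀ and the lines disjoint from ℓ₀. Then H and its transpose are the parity-check matrices of the LU(3,q) codes of [8]; see [15, Appendix].

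### Known results

- Sin and Xiang [15] proved that rank₂ H = n₀ − 2q for odd q.
- Vandendriessche [16] extended this formula to every field of characteristic different from p. Sin, Sorci and Xiang [14] generalized it to linear representations of point sets, leaving characteristic p open.
- Arslan [1] proved that rank₂ H = rank₂ M − 2q for even q.
- Sastry and Sin [12] (p = 2), de Caen and Moorhouse [3] (t = 1), and Chandler, Sin and Xiang [5] (p odd) proved

$$\operatorname{rank}_pM=1+\lambda_+^t+\lambda_-^t,\qquad \lambda_\pm=\frac{p(p+1)^2}{4}\pm\frac{p(p^2-1)}{12}\sqrt{17}.\tag{1}$$

Smith normal forms are known for points versus subspaces in projective and affine spaces [4]. The corresponding problem for the classical generalized quadrangles is posed in Sin's survey [13]. I know of no earlier general solution for M or H.

### New results

**Theorem 1.** For every prime power q, the matrix M is equivalent over ℤ to $H\oplus I_{2q}\oplus 0$. In particular, over a field of characteristic p,

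$$\dim \mathrm{LU}(3,q)=q^3+2q-1-\lambda_+^t-\lambda_-^t .$$

This supplies the remaining case of the dimension problem, namely odd defining characteristic. Together with [14, 16], it shows that the nonzero invariant factors of M and H are powers of p. For t = 1 they all equal 1, by (1). **From now on t ≥ 2**, except in Section 2.

Consider a cycle with *sites* j ∈ ℤ/t and t *bonds*, where bond j joins sites j−1 and j. A *type* τ consists of a set J of bonds, and a sign ± at each site whose two bonds lie both in J or both in its complement Jᶜ. The other sites are *mixed*.

A {0,1}-valued function on J, or on Jᶜ, is *admissible* if it keeps its value across each + site and changes its value across each − site. The empty function is admissible. Let $K_\tau$ have rows indexed by the admissible σ on J, columns indexed by the admissible μ on Jᶜ, and entries

$$p^{|\sigma|+|\mu|}(-1)^{\langle\sigma,\mu\rangle}.$$

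Here |·| counts ones, and ⟨σ,μ⟩ is the number of mixed sites at which both bonds have value 1. Put

$$\alpha_\pm=\frac{p(p\pm1)(p\pm2)}6,\qquad \beta_\pm=\frac{p(p\pm1)(2p\pm1)}6,\qquad d=\frac{p^3-p}3 .$$

Let $m_\tau$ be the product over all sites of $\alpha_\pm$ for a ± site inside J, $\beta_\pm$ for a ± site inside Jᶜ, and d for a mixed site.

For vectors u, v of r nonnegative integers, define also

$$K(u,v)=\Big(p^{\,u\cdot\sigma+v\cdot\mu}(-1)^{\sum_{i\in\mathbb Z/r}\mu_i(\sigma_i+\sigma_{i+1})}\Big)_{\sigma,\mu\in\{0,1\}^r}.$$

For r = 0 this means the matrix (1).

**Theorem 2.** The nonzero invariant factors of M consist of a single 1 together with the nonzero invariant factors over ℤₚ of the following blocks.

**(a) p odd.** For each type τ, take $m_\tau$ copies of $K_\tau$.

**(b) p = 2.** For each matching in a cycle of length 2t, take $4^k$ copies of K(u,v). Here k is the number of matching edges, r = t−k, and u₁, v₁, …, uᵣ, vᵣ count the matching edges between successive unmatched vertices. (The starting vertex affects K only by reindexing and transposition.)

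The list for H is obtained by deleting 2q ones.

The blocks have at most $2^{t/2}$ rows and columns for odd p, however large p is, and at most $2^t$ for p = 2. I do not give a closed diagonal form for every block. Section 7 does so for all blocks needed when p is odd and t ≤ 7.

**Corollary 3.** Let 𝒯 be the common torsion subgroup of coker M and coker H.

1. The exponent of 𝒯 is $p^{\lfloor t/2\rfloor}$ for odd p, and q/2 for p = 2.
2. For fixed t and all sufficiently large p, the multiplicity of each ℤ/pᵉ in 𝒯 is a polynomial in p.
3. For odd p and t = 2 or 3, the group 𝒯 is elementary abelian, of rank respectively

$$\alpha_-^2+\beta_-^2\qquad\text{and}\qquad 3\big(\alpha_+\alpha_-^2+\beta_+\beta_-^2+d^2(\alpha_-+\beta_-)\big).$$

For example:

| q | 𝒯 |
|---|---|
| 4 | ℤ/2 |
| 8 | (ℤ/2)²⁶ ⊕ ℤ/4 |
| 9 | (ℤ/3)²⁶ |
| 16 | (ℤ/2)³²³ ⊕ (ℤ/4)⁹⁹ ⊕ ℤ/8 |
| 27 | (ℤ/3)²²³² |
| 81 | (ℤ/3)⁸⁴⁰⁰⁰ ⊕ (ℤ/9)²⁰⁰⁹⁸ |

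### Method and credit

We view the column lattice of M as an algebra of operators on functions on 𝔽_q², and determine this algebra modulo q.

The spanning set and counting argument in Section 2 come from [15], and the use of grids from [1]. Our carry vectors are the types of [2]. Teichmüller monomials and Jacobi sums are used as in [4], and our flip is a form of the involution in [5]. The elements in (7) resemble those in the work of Nebe and Eisele on the p-adic group ring of SL₂(q) [6, 9], although we do not use their results.

## 2. Proof of Theorem 1

We use the following facts from [10, §3.2]. The dual of W(q) is the parabolic quadric Q(4,q). This quadric is isomorphic to Tits' quadrangle T₂(O) for a conic O, and to W(q) when q is even. These quadrangles are flag-transitive. We identify lines with their characteristic vectors.

**Lemma 4.** In W(q) or Q(4,q), fix a line ℓ₀, and choose a line $m_x\ne\ell_0$ through each x ∈ ℓ₀. Every line is an integer combination of the $m_x$ and the lines disjoint from ℓ₀.

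*Proof.* Write ≡ for congruence modulo the lines disjoint from ℓ₀. We need two statements:

(i) ℓ ≡ ℓ′ whenever ℓ, ℓ′ ≠ ℓ₀ pass through the same point x of ℓ₀.

(ii) ℓ₀ is a combination of other lines.

*The case Q(4,q).* Two disjoint lines span a hyperplane that cuts out a grid. Hence any two concurrent lines also lie in a grid. The two rulings of a grid have equal sums. A grid through ℓ and ℓ′ gives (i), because its other lines miss ℓ₀. A grid through ℓ₀ gives (ii).

It remains to treat W(q) for odd q. It suffices to work over ℤ[1/p] and over $\mathbb Z_{(p)}$.

*Over ℤ[1/p].* The lines that meet ℓ and miss ℓ₀ have sum $q\chi_{\ell\setminus\{x\}}+\mathbf 1-\chi_{x^\perp}$. This gives (i). The lines missing ℓ₀ have sum q(**1**−ℓ₀), and the lines other than ℓ₀ that meet it have sum **1**+(q−1)ℓ₀. This gives (ii).

*Over $\mathbb Z_{(p)}$.* We prove the dual statements in T₂(O). On 𝔽_q³ put

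$$\Delta=y^2-xz,\qquad v_u=(u^2,u,1)\quad(u\in\mathbb F_q),\qquad v_\infty=(1,0,0).$$

Define linear forms $w_u$ by $\Delta(v+sv_u)=\Delta(v)+s\,w_u(v)$. Then $w_\infty=-z$. For finite u and u′ we have $w_u(v_{u'})=-(u-u')^2$ and $w_u(v_\infty)=-1$.

The points of T₂(O) are the vectors v, the pairs (u,w) with u ∈ 𝔽_q∪{∞} and w ∈ 𝔽_q, and a symbol ∗. Its lines are the sets

$$(v+\mathbb F_qv_u)\cup\{(u,w_u(v))\}\qquad\text{and}\qquad\{(u,w):w\in\mathbb F_q\}\cup\{*\}.$$

Denote the incidence rows of the pairs and of ∗ by $R_{u,w}$ and $R_*$, and work modulo the rows of the vectors. We must show that $R_{u,w}$ is independent of w, and that $R_*$ is a combination of these rows.

Suppose that φ: 𝔽_q³ → ℤ has sum $k_u(w_u(v))$ on each line $v+\mathbb F_qv_u$. Then $\kappa=\sum_wk_u(w)=q^{-1}\sum_v\varphi(v)$ is independent of u. Comparing columns gives

$$\sum_{u,w}k_u(w)R_{u,w}\equiv\kappa R_* .\tag{2}$$

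Take $\varphi=\mathbf 1_{\Delta=0}-q\mathbf 1_{\{0\}}$. Then $k_u=\mathbf 1_{w\neq0}$ and κ = q−1, a unit. This proves the assertion about $R_*$.

Let η be the quadratic character, with η(0) = 0. Recall that $\sum_z\eta(z(z-a))=-1$ for a ≠ 0. Put $\omega(\lambda v_u)=\eta(\lambda)$ on the cone Δ = 0, and ω = 0 elsewhere. For distinct nonzero a, b put

$$f=\mathbf 1_{\{a\}}-\mathbf 1_{\{b\}},\qquad g(z)=\eta(z-a)-\eta(z-b),\qquad \varphi=f(z)\eta(\Delta)-g(z)\omega .$$

We compute the sum of φ on a line $v+\mathbb F_qv_u$, writing $w=w_u(v)$.

- Suppose u is finite and w ≠ 0. The line meets the cone in one point, with third coordinate z₁ say, and there ω = η(−w). On the line, Δ = w(z−z₁). Both terms of φ sum to η(−w)g(z₁), so they cancel.
- Suppose u is finite and w = 0. Then Δ is constant, so the first term sums to 0. The second vanishes unless the line is $\mathbb F_qv_u$, where its sum is Σ η(z)g(z) = 0.
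- Suppose u = ∞. Then z is constant, and the sum of φ is −η(z)g(z). This holds also for z = 0.

So (2) holds with κ = 0, with $k_u=0$ for finite u, and with $k_\infty(-z)=-\eta(z)g(z)$. The substitution z ↦ a−z shows that $\sum_z z\,\eta(z(z-a))=-a/2$ in 𝔽_q. Hence

$$\sum_w k_\infty(w)\,w=(b-a)/2,$$

which can be any nonzero element of 𝔽_q.

Let I be the augmentation ideal of the local ring $\mathbb Z_{(p)}[(\mathbb F_q,+)]$. The elements k ∈ I with $\sum k(w)R_{\infty,w}\equiv0$ form an ideal, because translations are automorphisms. We have shown that this ideal maps onto I/I² ≅ 𝔽_q. By Nakayama's lemma it equals I. So $R_{\infty,w}$ is independent of w, and flag-transitivity gives the same for every u. ∎

By Lemma 4 and its dual, integer row and column operations reduce M to zero outside the following rows and columns.

- Columns: those of H; the $m_x$ with x ≠ x₀; the q lines other than ℓ₀ through x₀.
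- Rows: those of H; one point other than x₀ on each of those q lines; the points of ℓ₀∖{x₀}.

In this order, the remaining submatrix is

$$\begin{pmatrix}H&*&0\\ *&0&I_q\\0&I_q&0\end{pmatrix}.$$

The identity blocks clear the starred blocks. The dimension formula now follows from (1). ∎

## 3. The column lattice as an algebra

Let 𝒪 be the unramified extension of ℤₚ with residue field 𝔽_q, and let T be the Teichmüller lift. Let ℰ be the algebra of 𝒪-linear operators on functions 𝔽_q² → 𝒪 that commute with dilations by 𝔽_q^×. Their matrix kernels are the dilation-invariant functions on V = 𝔽_q² ⊕ 𝔽_q². Thus ℰ has a basis indexed by the points of ℙ(V) and the zero vector.

Give V the symplectic form det ⊕ (−det). Its totally isotropic planes are the graphs of elements g ∈ SL₂(q) and the sums ℓ⊕ℓ′ of one-dimensional subspaces. Their characteristic functions are the kernels of the operators

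$$f\mapsto f\circ g,\qquad N_{\ell,\ell'}:f\mapsto\Big(\sum_{v\in\ell'}f(v)\Big)\chi_\ell .$$

These span a subalgebra A of ℰ. Their coordinate matrix is M with an extra row of ones. That row is the sum of the rows of M divided by the unit q+1. Hence **A ⊂ ℰ has the same nonzero invariant factors as M over 𝒪.**

### Gauss sums

For 0 ≤ a ≤ q−1, let $a_j$ (j ∈ ℤ/t) be the base-p digits of a, let s(a) be their sum, and put ā = q−1−a. Let $\pi^{p-1}=-p$, and let ψ be the associated additive character. Put

$$G(a)=-\sum_{x\ne0}T(x)^{-a}\psi(x)\quad(a<q-1),\qquad G(q-1)=q.$$

The Gross–Koblitz formula [7, 11], valid also for p = 2, states that

$$G(a)=\pi^{s(a)}\gamma(a),\qquad \gamma(a)=\prod_{j\in\mathbb Z/t}\Gamma_p\Big(-\sum_{k\ge0}a_{j+k}p^k\Big)\in\mathbb Z_p^\times .$$

The case a = q−1 follows from Γₚ(1) = −1. Since $G(a)G(\bar a)=T(-1)^aq$, we have

$$\gamma(a)\gamma(\bar a)=(-1)^tT(-1)^a.\tag{3}$$

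We also need a factorization

$$\gamma(a)\equiv\prod_j\prod_{m=0}^{t-1}f_m(a_j,\dots,a_{j+m})\pmod q,\tag{4}$$

where the $f_m$ take unit values, $f_m\equiv1\pmod{p^m}$, and f₀(n) ≡ 1/n! (mod p).

To obtain it, recall that Γₚ preserves congruences modulo pᵐ when pᵐ ≠ 4, and that Γ₂(z+4) ≡ −Γ₂(z) (mod 4). For $z=\sum z_kp^k$, put f(z) = Γₚ(−z) if p is odd, and $f(z)=(-1)^{z_0+z_2}\Gamma_2(-z)$ if p = 2. Then f preserves congruences modulo every pᵐ, and the extra signs cancel in the product defining γ. Now take f₀ = f(z₀) and

$$f_m=f(z_0+\dots+z_mp^m)\big/f(z_0+\dots+z_{m-1}p^{m-1}).$$

### States, carries and flips

A *state* is a pair z = (a,b) with 0 ≤ a,b ≤ q−1. With the convention 0⁰ = 1, the functions

$$e_{a,b}=\gamma(\bar a)\,T(x)^{\bar a}\,T(y)^b$$

form a basis of the functions on 𝔽_q². The *height* of z is the vector h with $h_j=b_j-a_j$. Let z₋ = (q−1,0) and z₊ = (0,q−1), so that $e_{z_-}=1$.

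Write [z′←z] for the matrix units in this basis, and call them simply *arrows*. Put δ = h′−h. The algebra ℰ is spanned by the arrows with $\sum\delta_jp^j\equiv0\pmod{q-1}$, and we consider only these. Each has a unique integer *carry vector* c, indexed by bonds, with

$$\delta_j=pc_{j+1}-c_j,\qquad\text{namely}\quad c_j=\frac1{q-1}\sum_{k=0}^{t-1}\delta_{j+k}p^k .$$

Carries add under composition. The two *extreme* arrows Z = [z₋←z₊] and [z₊←z₋] have all carries −2 and all carries 2, respectively. Every other arrow has carries in {−1,0,1} and is called *ordinary*.

The *support* of an ordinary arrow ξ is the set of bonds with nonzero carry. Let ν(ξ) be the number of its carries equal to +1. Define a linear map on the span of the ordinary arrows by $\rho(\xi)=(-p)^{\nu(\xi)}\xi$.

To *flip* a set of sites is to interchange $a_j$ and $b_j$ at those sites. Flips act on operators by conjugation. The *components* of a set of bonds are those of the graph it defines on all t sites, including isolated sites. Flipping a component of the support of an arrow negates the carries in that component.

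For disjoint sets of bonds J and B, let ℐ(J,B) consist of the combinations of ordinary arrows with support J that are invariant under flipping each component of J∪B. Define

$$\Lambda=\mathcal OZ+\sum_{J,B}p^{|B|}\rho\big(\mathcal I(J,B)\big).$$

Thus Λ is spanned by Z and the elements

$$\langle\xi,B\rangle=p^{|B|}\sum_{\xi'}\rho(\xi'),$$

where ξ has support J and ξ′ runs over its orbit under these flips. Write ⟨ξ⟩ = ⟨ξ,∅⟩.

**Proposition 5.** A + qℰ = Λ + qℰ.

We prove this in Sections 4 and 5. **In those two sections everything is reduced modulo qℰ.**

## 4. The inclusion A ⊂ Λ

**Λ is an algebra.** It contains 1. Let X ∈ ℐ(J,B) and X′ ∈ ℐ(J′,B′). If a product of arrows from X and X′ is ordinary, their carries cancel on J∩J′. Therefore

$$\rho(X)\rho(X')=(-p)^{|J\cap J'|}\rho(Y)+\text{extreme terms},$$

where Y ∈ ℐ(J△J′,B″) and B″ = (J∪B∪J′∪B′)∖(J△J′). We have |B″| ≤ |B|+|B′|+|J∩J′|, as required.

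An extreme term is either a multiple of Z or has coefficient divisible by q. Finally, the product of Z and an ordinary arrow can be nonzero only if that arrow has all carries 0 or all carries 1. In the first case the product is Z. In the second, ρ kills the arrow.

**Generators of A.** For i ∈ ℤ/t put

$$E_if=\sum_{s\ne0}T(s)^{-p^i}f(x+sy,y),\qquad F_if=\sum_{s\ne0}T(s)^{-p^i}f(x,y+sx).$$

The augmentation ideal I of the group ring (𝒪/q)[(𝔽_q,+)] is nilpotent, and $I/I^2\cong\mathbb F_q\otimes_{\mathbb F_p}\mathbb F_q$. The elements $\sum T(s)^{-p^i}[s]$ give a basis of I/I², as one sees by pairing them with the maps $s\mapsto s^{p^j}$. So they generate the group ring.

The two root subgroups generate SL₂(q). Hence A is generated by the $E_i$, the $F_i$, and $N=N_{\ell,\ell}$ with ℓ = {y=0}.

**The operator N.** It kills every basis monomial except $T(x)^{q-1}$, which it sends to $T(y)^{q-1}-1$. Up to sign it is therefore a difference of two arrows. The first is fixed by all flips. The second has all carries −1, so ρ kills its flip. Both lie in Λ.

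**The operators $E_i$ and $F_i$.** Fix i. Let a⁺ ∈ [1,q−1] and a⁻ ∈ [0,q−2] represent a+pⁱ and a−pⁱ modulo q−1. Let k(a) and k′(a) count the consecutive digits equal to p−1 and to 0, respectively, starting at position i. We set k(q−1) = k′(0) = t. These are the numbers of carries and borrows in the two cyclic operations.

For α ≥ 1 and xy ≠ 0, the substitution v = sy/(x+sy) gives

$$E_i\,T(x)^\alpha=T(x)^{\alpha^-}T(y)^{p^i}\sum_{v\ne0,1}T(v)^{-p^i}T(1-v)^{-\alpha^-}.$$

The Jacobi sum equals $-G(p^i)G(\alpha^-)/G(\alpha)$. With our conventions, this includes the cases α = pⁱ and α = q−1. Since s(α⁻) = s(α)−1+(p−1)k′(α), we obtain

$$E_i\big(T(x)^\alpha T(y)^b\big)=-\gamma(1)(-p)^{k'(\alpha)}\frac{\gamma(\alpha^-)}{\gamma(\alpha)}\,T(x)^{\alpha^-}T(y)^{b^+}.\tag{5}$$

Modulo q this holds everywhere. Both sides vanish if α = 0 or y = 0. If x = 0 and y ≠ 0, both vanish unless α = pⁱ, when the coefficients are q−1 and −1.

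Apply (5), its analogue for $F_i$, and (3). After rescaling $E_i$ and $F_i$ by units, we get

$$E_ie_{a,b}=(-p)^{k(a)}e_{a^+,b^+},\qquad F_i=\Xi\widetilde F_i\Xi^{-1},\tag{6}$$

where

$$\widetilde F_ie_{a,b}=(-p)^{k'(b)}e_{a^-,b^-},\qquad \Xi e_{a,b}=\gamma(a)\gamma(b)e_{a,b}.$$

For 0 ≤ n ≤ m ≤ t, let $X_{n,m}$ be the sum of the arrows [(a⁺,b⁺)←(a,b)] with {k(a),k(b)} = {n,m}. These arrows have support J = {i+n+1,…,i+m}, and ν = k(a)−n.

The operator $X_{n,m}$ is invariant under flipping all sites. If m < t, it involves only the sites i,…,i+m and acts as the identity on the others. So it lies in ℐ(J,{i+1,…,i+n}). Thus

$$E_i=\sum_{n\le m}(-p)^n\rho(X_{n,m})\in\Lambda.$$

The same argument applies to $\widetilde F_i$.

By (4), Ξ is a product of the diagonal operators $f_m(a_j,\dots,a_{j+m})f_m(b_j,\dots,b_{j+m})$. Each of these, and its inverse, lies in $1+p^m\mathcal I(\emptyset,\{j+1,\dots,j+m\})$. So $\Xi^{\pm1}\in\Lambda$, and hence $F_i\in\Lambda$. ∎

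## 5. The inclusion Λ ⊂ A

The *shadow* of a state is its list of unordered pairs $\{a_j,b_j\}$. A state is determined by its shadow and its height.

**Lemma 6.** Two ordinary arrows with the same support J, the same source shadow and the same target shadow differ by flips of components of J.

*Proof.* The shadows determine $|h_j|$ and $|h'_j|$. Unless both bonds at site j lie in J, the set J determines $|\delta_j|\in\{0,1,p\}$. If both do, then $|\delta_j|\ge p-1$. This forces $h_jh'_j\le0$, so $|\delta_j|=|h_j|+|h'_j|$.

In all cases $(h_j,h'_j)$ is therefore determined up to a common sign. So the two arrows differ by flips of sites. Given J, the number $\delta_j$ determines $c_j$ and $c_{j+1}$, and negating it negates both. Hence the two ends of a bond of J are flipped together. ∎

Define the following submodules of Λ.

- 𝒮 is spanned by the ⟨ξ⟩ with empty support.
- $\mathcal M_j$ is spanned by the ⟨ξ⟩ with support {j}.
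- $\mathcal M_*$ is spanned by [z₋←z] and [z←z₊], for states z of height 0. These arrows have all carries −1, so they satisfy ξ = ⟨ξ⟩.

By Lemma 6, 𝒮 is a product of full matrix algebras, one for each vector $(|h_j|)$, with rows and columns indexed by shadows. In particular, it contains the projection onto the states of any given shadow. Each $\mathcal M_j$ and $\mathcal M_*$ is an 𝒮-bimodule.

Let 𝒥 be the ideal of Λ generated by these bimodules. Modulo pℰ, elements of Λ do not increase $\sum h_j$, and elements of 𝒥 strictly decrease it. Hence 𝒥 is nilpotent.

**Lemma 7.**

(a) Z ∈ 𝒥². If the support of an ordinary arrow ξ has at least two bonds, then ⟨ξ⟩ lies in 𝒥² or in $\mathcal M_*$.

(b) If B ≠ ∅, then ⟨ξ,B⟩ ∈ 𝒥² + pΛ.

*Proof.* (a) Clearly $Z\in\mathcal M_*^2$. Let ξ have support J. We try to perform its carries one at a time, keeping all heights in [1−p, p−1].

Only bonds j and j+1 affect site j, so a constraint can arise only when both lie in J. Suppose $c_{j+1}=1$; the other sign is symmetric. Then $h'_j=h_j-c_j+p$, and:

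- Performing bond j first fails only if $c_j=1$ and $(h_j,h'_j)=(1-p,0)$.
- Performing bond j+1 first fails only if $c_j=1$ and $(h_j,h'_j)=(0,p-1)$.

A suitable order exists unless these constraints form a directed cycle. That requires all bonds to lie in J, with the same constraint at every site. In that case $\langle\xi\rangle\in\mathcal M_*$.

Otherwise, choose states with the intermediate heights. This factors ξ as $\xi_m\cdots\xi_1$, where the factors are supported on distinct single bonds. We claim that

$$\langle\xi\rangle=\langle\xi_m\rangle\cdots\langle\xi_1\rangle .$$

By Lemma 6, every composable chain on the right has its product in the orbit of ξ. Every member of that orbit arises, by flipping the given chain. It arises only once, because its carries determine the intermediate heights and the intermediate shadows are fixed. Finally, ν is additive along the chain. This proves (a).

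(b) Fix a shadow and distinct sites i, k such that $h_i,h_k\ne0$, while $h_l=0$ at the sites strictly between them in the positive direction. Let g be the number of bonds from i to k. Let W be the projection onto the states of this shadow with $h_ih_k<0$.

Take such a state z and put $c=\operatorname{sgn}h_k$. Choose z″ equal to z outside the interval from i to k, and with heights

$$h_i+pc,\ (p-1)c,\ \dots,\ (p-1)c,\ h_k-c$$

on that interval. The arrow [z″←z] has carry c on the g bonds and 0 elsewhere. The arrows in its orbit have distinct targets, and their sources are the states selected by W, each occurring once. Therefore, using (a),

$$(-p)^gW=\langle[z\leftarrow z'']\rangle\,\langle[z''\leftarrow z]\rangle\in\mathcal J^2.\tag{7}$$

Now let ξ have support J. Call a component of J *inert* if it is a single site with $h_j=h'_j=0$, and *active* otherwise. The flips of the active components act simply transitively on the arrows of ⟨ξ⟩.

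If there are at least two active components, call the path of bonds from one to the next a *gap*. The arrows of ⟨ξ,B⟩ are those obtained from ξ by flips that treat alike the two components at the ends of each gap contained in B.

Consider such a gap, from site i to site k, with g bonds. Since $\delta_k\in\{0,\pm p\}$ and its component is active, both $h_k$ and $h'_k$ are nonzero. At least one of $h_i,h'_i$ is nonzero. So the condition for this gap prescribes the sign of $h_ih_k$ or of $h'_ih'_k$. It is imposed by multiplying on the right or the left by a suitable W or 1−W.

The gaps are disjoint. Hence ⟨ξ,B⟩ is a power of p times a product of ⟨ξ⟩ and factors $p^gW$ or $p^g(1-W)$. By (7), each such factor lies in 𝒥²+pΛ. If there are no such factors, then $\langle\xi,B\rangle=p^{|B|}\langle\xi\rangle\in p\Lambda$. ∎

**Completion of the proof of Proposition 5.** Put Q = Λ/(𝒥²+pΛ). It suffices to show that A maps onto Q. Indeed, a subalgebra that surjects modulo the square of a nilpotent ideal is the whole algebra. We apply this in Λ/pΛ and then use the nilpotence of p.

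Let A′ and 𝒥′ be the images of A and 𝒥 in Q. By Lemma 7, Q is spanned by the images of 𝒮, the $\mathcal M_j$ and $\mathcal M_*$. The factors of Ξ with m ≥ 1 become 1 in Q. So (6) gives, in Q,

$$E_i=E_i^0+E_i^1+E_i^*,\qquad F_i=F_i^0+F_i^1+F_i^*,$$

with terms in 𝒮, $\mathcal M_{i+1}$ and $\mathcal M_*$ respectively. Here $E_i^0=X_{0,0}$, $E_i^1=\rho(X_{0,1})$, and $E_i^*$ is part of $\rho(X_{0,t})$.

Write |a,b⟩ for a pair of digits at one site, interpreted as zero if a digit is out of range. Modulo p, the operators $E_i^0$ and $F_i^0$ act at site i by

$$|a,b\rangle\mapsto|a+1,b+1\rangle\qquad\text{and}\qquad |a,b\rangle\mapsto ab\,|a-1,b-1\rangle .$$

For each h = 0,…,p−1, the pairs with b−a = h form a chain with nonzero raising and lowering coefficients. They therefore span an absolutely simple module, of dimension p−h. These dimensions are distinct. By the density theorem at each site, the $E_i^0$ and $F_i^0$ generate 𝒮/p𝒮. Hence A′+𝒥′ = Q.

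Since 𝒥′² = 0, it follows that 𝔟 = A′∩𝒥′ is an ideal of Q. It remains to show that 𝔟 contains the images of the $\mathcal M_j$ and of $\mathcal M_*$.

The operators $E_i^0$ and $F_{i+1}^0$ commute, so 𝔟 contains

$$[E_i,F_{i+1}]=[E_i^1,F_{i+1}^0]+[E_i^0,F_{i+1}^1]+[E_i^*,F_{i+1}^0]+[E_i^0,F_{i+1}^*].$$

The four terms change s(a)+s(b) by the distinct amounts −(p−1), p−1, −t(p−1) and t(p−1). The projections onto the values of s(a)+s(b) lie in 𝒮. Hence 𝔟 contains the first term, $C=[E_i^1,F_{i+1}^0]\in\mathcal M_{i+1}$.

The part of $E_i^1$ with carry −1 acts by |a,p−1⟩ ↦ |a+1,0⟩ at site i, and by |a,b⟩ ↦ |a,b+1⟩ at site i+1. Modulo p, the corresponding part of C has the same action at site i, and acts at site i+1 by

$$|a,b\rangle\mapsto-a\,|a-1,b\rangle .$$

This part of C is nonzero on every height with $h_i\ge1$ and $h_{i+1}\le p-2$. These are all the heights at which this carry is possible. Multiplying on both sides by the matrix units of 𝒮, we see that C generates $\mathcal M_{i+1}$ as a bimodule.

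Finally, $\sum_\ell\chi_\ell=1$ modulo q. So, with ℓ = {y=0}, the algebra A contains

$$f\mapsto\Big(\sum_{v\in\ell}f(v)\Big)1\qquad\text{and}\qquad f\mapsto\Big(\sum_{v\in\mathbb F_q^2}f(v)\Big)(1-\chi_\ell).$$

Up to sign these are [z₋←(0,0)] and [(q−1,q−1)←z₊]. They generate $\mathcal M_*$ as a bimodule. Thus A′ = Q. ∎

## 6. Proof of Theorem 2

We work over 𝒪 again.

### Precision modulo q suffices

There are q³+q²+q ordinary arrows. The flip of all sites fixes exactly q² of them, namely those whose two states have height 0. It therefore has n₀−1 orbits on them.

Given ξ with support J, choose B so that J∪B is connected and |B| = max(t−1−|J|, 0). Then ⟨ξ,B⟩ involves just one of these orbits. It is pᵉ times a primitive vector, with

$$e\le|B|+|J|/2\le t-1.$$

These vectors, one for each orbit, together with Z span Λ over the fraction field. So Λ has rank n₀, and all its nonzero invariant factors divide $p^{t-1}$.

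By Proposition 5, A has the same invariant factors smaller than q. Since A also has rank n₀, it has no other nonzero ones. It remains to decompose Λ. The summand 𝒪Z contributes the single 1.

### The case p odd

At one site, the number of pairs (source digits, target digits) with height difference δ is

$$D(\delta)=\sum_{|h|,\,|h+\delta|<p}(p-|h|)(p-|h+\delta|).$$

Summation gives

$$D(\pm(p-1))=\alpha_+,\quad D(\pm(p+1))=\alpha_-,\quad D(\pm p)=d/2,\quad D(\pm1)=2d.$$

For δ = 0, the flip fixes p² one-site arrows and permutes the others in $\beta_-$ pairs. Its ± eigenspaces thus have ranks $\beta_\pm$.

Fix J. The span of the ordinary arrows with support J has a basis of tensors, formed from one-site arrows at the sites touching J and flip eigenvectors at the other sites. Give each tensor a type: the sign is $c_jc_{j+1}$ at a site inside J, and the eigenvalue at a site inside Jᶜ.

Mixed sites with |δ| = p and with |δ| = 1 are equally numerous. So, if τ has an admissible σ, its tensors form $m_\tau$ orbits under the flips of the components that contain bonds. Each orbit is a family $(x_\sigma)$ indexed by the admissible σ, where $\sigma_j=1$ means $c_j=1$. If τ has no admissible σ, it has no tensors and $K_\tau$ has no rows.

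The span of an orbit is stable under ρ and under all component flips. Hence Λ splits as a direct sum accordingly. Since p is odd, each such span has a basis of simultaneous eigenvectors for the component flips.

An eigenvector lies in ℐ(J,B) exactly when every component of J∪B contains an even number of components of J with eigenvalue −1. Equivalently, B contains the support of a function μ: Jᶜ → {0,1} that changes value exactly across the components with eigenvalue −1.

The functions μ that occur are precisely the admissible ones, and the eigenvector belonging to μ is $\sum_\sigma(-1)^{\langle\sigma,\mu\rangle}x_\sigma$. So this summand of Λ is spanned by the vectors

$$p^{|\mu|}\sum_\sigma(-p)^{|\sigma|}(-1)^{\langle\sigma,\mu\rangle}x_\sigma .$$

Up to row signs, these are the columns of $K_\tau$. This proves (a).

### The case p = 2

Split Λ according to the orbits of arrows under flips of the components of their support. Since δ = ±3 is impossible, the carries are constant on each component.

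Regard the sites and bonds, in alternation, as the edges of a 2t-cycle. The support and the inert sites of an orbit form a matching. If the matching is not perfect, its unmatched vertices are the two ends of each of the r active components. Let $u_i$ count the bonds in the i-th active component, and let $v_i$ count the inert sites following it. The following gap then has $v_i+1$ bonds.

A matching with k edges arises from exactly $4^k$ orbits. Indeed, there are four choices at each inert site. Once the carries are fixed, there are four choices at site j for each bond j in the support, since there |δ| = 1. At each remaining site there is one choice up to flipping its component.

For a perfect matching, the summand of Λ is generated by one primitive vector, which agrees with the case r = 0.

Otherwise, index the orbit by σ ∈ {0,1}ʳ so that ν = u·σ, and put $w_i=(-1)^{\sigma_i+\sigma_{i+1}}$. The description of ⟨ξ,B⟩ in the proof of Lemma 7 shows that the summand is spanned by the functions

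$$\sigma\mapsto(-2)^{u\cdot\sigma}\prod_{i\in S}2^{v_i}(1\pm w_i),\qquad S\subset\mathbb Z/r.$$

Replacing each factor $2^{v_i}(1\pm w_i)$ by $2^{v_i}w_i$ does not change the span. Up to row signs, this gives the columns of K(u,v), and proves (b).

The assertion about H follows from Theorem 1. ∎

## 7. Evaluating the blocks

Let p be odd. If J or Jᶜ is empty, then $K_\tau$ has a single row or column. It contributes $p^{\min(n,t-n)}$ if the nonempty side has an admissible function with n ones, and contributes nothing otherwise.

Suppose now that J and Jᶜ each have r ≥ 1 runs. On each run there are two complementary admissible assignments. Let w be the sum, over all runs, of the smaller of their two weights. Let u₁, v₁, …, uᵣ, vᵣ be the absolute differences of the two weights, in cyclic order. Up to row and column signs,

$$K_\tau=p^wK(u,v).$$

Complementary rows are proportional, and so are complementary columns. Delete the more divisible member of each pair. This leaves D₁SD₂, where S is the character table of $(\mathbb Z/2)^{r-1}$. The matrices D₁ and D₂ are diagonal, with entries dividing $p^{\lfloor|J|/2\rfloor}$ and $p^{\lfloor|J^c|/2\rfloor}$ respectively.

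For r ≤ 3, the exponents of p in the nonzero invariant factors of K(u,v) are as follows.

- For r = 1: 0.
- For r = 2: 0 and min u + min v.
- For r = 3: 0, e₁, e₂, e₃. Put $u'_i=\min(u_i,u_{i+1}+u_{i+2})$ and define v′ likewise. Then

$$e_1=\min_{i\in\{j,j+1\}}(u'_i+v'_j),\qquad e_3=\max u'+\max v',\qquad e_1+e_2+e_3=\sum_i(u'_i+v'_i).$$

The first two cases are immediate. In the third, clearing the first row and column leaves the 3×3 matrix with entries $-2p^{u'_i+v'_j}$ for i ∈ {j,j+1}, and zero otherwise. Its underlying 0-1 matrix has determinant ±2 and all 2×2 minors ±1, which gives the formulas. Since r ≤ t/2, these cases cover all t ≤ 7.

**Proof of Corollary 3.** For odd p, the matrix S is invertible over ℤₚ. Hence $p^{\lfloor t/2\rfloor}(D_1SD_2)^{-1}$ is integral, which bounds the exponent. The bound is attained by a type with J = ∅ having an admissible function with ⌊t/2⌋ ones.

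For p = 2, Section 6 gives the upper bound $2^{t-1}$. The empty matching gives the character table of $(\mathbb Z/2)^{t-1}$. This is equivalent to $\operatorname{diag}(1,2)^{\otimes(t-1)}$, so the bound is attained. This proves (1).

For fixed t, only finitely many matrices S occur, and they do not depend on p. If p divides none of their nonzero minors, the valuations of all minors of D₁SD₂ are independent of p. Each $m_\tau$ is a polynomial in p, so (2) follows.

For t ≤ 3 every block has rank at most one, and listing the types gives (3). ∎

**Remark.** For t ≥ 2 the proof of Theorem 2 does not use formula (1), and it recovers that formula. For odd p, the block $K_\tau$ has p-rank 1 if all its signs are +, and p-rank 0 otherwise. Hence

$$\operatorname{rank}_pM=1+\operatorname{tr}\begin{pmatrix}\alpha_+&d\\ d&\beta_+\end{pmatrix}^{t}=1+\lambda_+^t+\lambda_-^t.$$

For p = 2 every block has 2-rank 1. The sum of $4^k$ over the matchings of the 2t-cycle is $\big(\tfrac{1+\sqrt{17}}2\big)^{2t}+\big(\tfrac{1-\sqrt{17}}2\big)^{2t}$, again in agreement with (1).
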